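# A short construction of indecomposable surface bundles over surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baykur and Margalit proved that, for all $g\ge2$ and $h\ge1$, there are infinitely many fiber sum and section sum indecomposable genus $g$ surface bundles over a genus $h$ surface, with pairwise homotopy inequivalent total spaces. We give a short elementary proof. It uses no embedding of a surface group in a mapping class group. Instead, two copies of a free group act on the two halves of the fiber, and an involution exchanges the halves.

## 1. Introduction

Bundles are smooth and oriented, and $\Sigma_k$ is the closed oriented surface of genus $k$. We use the definitions of [1].

- A *fiber sum* of two bundles is formed by deleting a fibered neighborhood of a fiber from each and gluing the boundaries by a fiber-preserving map. It is *trivial* if one summand is a product bundle over $S^2$.
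- A *section sum* of two bundles over the same base is formed by deleting a fibered neighborhood of a section from each and gluing the boundaries over the base. It is *trivial* if one summand has fiber $S^2$.

A bundle is *fiber sum* or *section sum indecomposable* if it is not a nontrivial sum of that kind.

**Theorem.** *Let $g\ge2$ and $h\ge1$. For every $n\ge3$, the genus $g$ bundle $X_n\to\Sigma_h$ constructed in Section 3 has the following properties.*

1. *It is fiber sum indecomposable.*
2. *It is section sum indecomposable.*
3. *$H_1(X_n;\mathbb Z)$ contains an element of order exactly $n$.*

A finitely generated abelian group has only finitely many torsion elements, so by (3) each homotopy type occurs for only finitely many $n$. Thus infinitely many of the $X_n$ are pairwise homotopy inequivalent. This is the Main Theorem of [1] in full. Section 5 shows that one can take the $X_n$ with $n>g$ prime.

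### Previous work

For $h\ge2$, Baykur and Margalit [1] construct injective monodromies as composites
$$\pi_1(\Sigma_h)\to A(\overline C_5)\to A(\overline C_{2g+1})\to B_{2g+1}\to \operatorname{Mod}(\Sigma_g)$$
through two right-angled Artin groups and a braid group. Injectivity rests on theorems of Crisp–Wiest [3], Kim [8], Lönne [11] and Birman–Hilden (see [5, Chapter 9]). Section sums are excluded using Penner's construction of pseudo-Anosov maps [12]. The case $h=1$ is treated separately.

As noted in [1], Koberda's theorem [10] can replace the passage through the braid group. Runnels [13] and Seo [14] later gave effective versions of that theorem. This is the shortest earlier route I know. It still needs two embedding theorems, one for surface groups in right-angled Artin groups and one for right-angled Artin groups in mapping class groups. The Torelli bundles of [2], for $g\ge4$, also come from embedded surface groups.

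### What is new

The construction and the proof are new. They use no Artin groups, braid groups, cube complexes or pseudo-Anosov maps, and one construction covers all $g$ and $h$.

To exclude fiber sums, one only has to keep *simple* curves out of the kernel of the monodromy. It is known that irreducible Heegaard splittings give homomorphisms to products of two free groups with this property; see [9], and the work of Stallings [15] and Jaco [7] on splitting homomorphisms. Lemma 1 is an algebraic form of that idea, and we prove it in full. We apply it on a double cover of the base, to a pair of homomorphisms modeled on a Heegaard splitting of $S^1\times\Sigma_{h-1}$.

From [1] we borrow the ideas of reading decompositions from the monodromy and of distinguishing total spaces by torsion in $H_1$. No result of [1] is used.

### Standard facts

Besides basic algebraic and surface topology, we use only the following.

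**(a)** Subgroups of free groups are free. A surjection between free groups of the same finite rank is an isomorphism. A free product of two nontrivial groups has trivial center.

**(b)** For $k,l\ge2$, the matrices $\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\l&1\end{smallmatrix}\right)$ freely generate a free group. This is ping-pong on the sets $|x|>|y|$ and $|x|<|y|$ in $\mathbb R^2$.

**(c)** Let $\mathcal C$ be a finite set of disjoint essential simple closed curves in an oriented surface, and let $T_{\mathcal C}$ be the product of the right Dehn twists about them. For $n\ge1$ and simple closed curves $\gamma,d$, geometric intersection numbers satisfy [5, Proposition 3.4]
$$i(T_{\mathcal C}^{\,n}\gamma,d)+i(\gamma,d)\ \ge\ n\sum_{c\in\mathcal C}i(\gamma,c)\,i(c,d).$$

**(d)** For $g\ge2$, every genus $g$ bundle over $S^2$ is a product [4]. We use this only to see that a fiber sum with a summand over $S^2$ is trivial.

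## 2. The base

**Lemma 1.** *Let $m\ge2$, and let $\phi,\psi$ be surjections from $\Pi=\pi_1(\Sigma_m)$ to a free group $F$ of rank $m$. Suppose that*
$$Q=\Pi/(\ker\phi\cdot\ker\psi)$$
*has nontrivial center and cannot be generated by fewer than $m$ elements. Then $\ker\phi\cap\ker\psi$ contains no essential simple closed curve.*

*Proof.* Suppose it contains such a curve $\gamma$. We may assume that $\gamma$ separates. Otherwise, choose a simple closed curve $\delta$ crossing $\gamma$ once, and replace $\gamma$ by the boundary $[\gamma,\delta]$ of a neighborhood of $\gamma\cup\delta$. This boundary is essential because $m\ge2$.

Collapsing $\gamma$, we may regard $\phi$ and $\psi$ as defined on $\Pi_1*\Pi_2$, where $\Pi_j=\pi_1(\Sigma_{m_j})$, $m_j\ge1$ and $m_1+m_2=m$.

The free group $\phi(\Pi_j)$ has rank at most $m_j$. Indeed, its first rational cohomology injects into $H^1(\Sigma_{m_j};\mathbb Q)$, and the image is isotropic for the cup product because free groups have $H^2=0$. Hence the natural surjection
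$$\phi(\Pi_1)*\phi(\Pi_2)\longrightarrow F$$
has as its source a free group of rank at most $m$, and therefore exactly $m$. By (a) it is an isomorphism. So the kernel of $\phi$ on $\Pi_1*\Pi_2$ is normally generated by elements of $\Pi_1\cup\Pi_2$. The same holds for $\psi$.

It follows that $Q=Q_1*Q_2$, where $Q_j$ is a quotient of $\phi(\Pi_j)$ and so can be generated by $m_j<m$ elements. Since $Q$ has nontrivial center, one factor is trivial. Then $Q$ can be generated by fewer than $m$ elements, a contradiction. ∎

Fix $h\ge1$. Let $F$ be the free group on the $2h-1$ letters $a,x_1,\dots,x_{2h-2}$, and put
$$w=[x_1,x_2]\cdots[x_{2h-3},x_{2h-2}],$$
with $w=1$ if $h=1$. Define an endomorphism $u\mapsto\bar u$ of $F$ by
$$\bar a=aw,\qquad \bar x_j=x_{2h-1-j}.$$
Then $\bar w=w^{-1}$, so this map is an involution. The standard surface relation $a^{-1}tat^{-1}=w$ gives the presentation
$$\pi:=\pi_1(\Sigma_h)=\langle F,\ t\mid tat^{-1}=\bar a\rangle .$$

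Let $W=(F\times F)\rtimes\langle s\rangle$, where $s^2=1$ and $s(u,v)s=(v,u)$. Define $\rho:\pi\to W$ by
$$\boxed{\ \rho(u)=(u,\bar u)\quad(u\in F),\qquad \rho(t)=s\cdot(a,1).\ }$$
For $u\in F$ we have
$$\rho(t)\rho(u)\rho(t)^{-1}=(\bar u,\ aua^{-1}).$$
When $u=a$ this equals $(\bar a,a)=\rho(\bar a)$, so $\rho$ is well defined. Note that $\rho(t^2)=(a,a)$.

**Proposition 2.** *If $\gamma$ is an essential separating simple closed curve in $\Sigma_h$, then $\rho(\gamma)$ is a nontrivial element of $F\times F$.*

*Proof.* The torus has no such curve, so let $h\ge2$. The index two subgroup $\Pi=\rho^{-1}(F\times F)$ is the fundamental group of a double cover of genus $m=2h-1$. It is generated by $F$, $tFt^{-1}$ and $t^2$. Being null-homologous, $\gamma$ lies in $\Pi$, so it lifts to an essential simple closed curve in the cover.

Define homomorphisms $\phi,\psi:\Pi\to F$ by $\rho(y)=\big(\phi(y),\overline{\psi(y)}\big)$. On the generators, with $u\in F$, they are given by
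$$\begin{array}{c|ccc}
y& u& tut^{-1}& t^2\\ \hline
\phi(y)& u&\bar u& a\\
\psi(y)& u&\bar a\,\bar u\,\bar a^{-1}&\bar a
\end{array}$$
Both are retractions onto $F$. In particular, $\ker\psi$ is normally generated by the elements $y\,\psi(y)^{-1}$ with $y$ in the table. So the group $Q\cong F/\phi(\ker\psi)$ of Lemma 1 is obtained from $F$ by equating the last two rows. These relations say that $\bar a$ is central and that $w=1$. Thus
$$Q\cong\langle a\rangle\times\langle x_1,\dots,x_{2h-2}\mid w\rangle=\mathbb Z\times\pi_1(\Sigma_{h-1}).$$
This group has nontrivial center, and its abelianization is $\mathbb Z^{m}$. Lemma 1 gives $\rho(\gamma)\ne1$. ∎

## 3. The fiber and the bundles

Fix $g\ge2$ and $n\ge3$. In the torus $E=\mathbb R^2/\mathbb Z^2$, take $g-1$ disjoint horizontal circles $\alpha_1,\dots,\alpha_{g-1}$ and one vertical circle $\beta$. They cut $E$ into $g-1$ rectangles. Remove a small open disk from the interior of each rectangle, and call the resulting surface $S$.

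Let $r$ be an involution of $\partial S$ that reflects each boundary circle. Take a second copy $S'$ of the oriented surface $S$, and glue each $z\in\partial S$ to $r(z)'\in\partial S'$, using the same collar in both copies. The result is a closed connected oriented surface
$$Y=S\cup S'.$$
It has Euler characteristic $2(1-g)$, and hence genus $g$. The exchange $z\leftrightarrow z'$ is an orientation-preserving smooth involution $s$ of $Y$, which restricts to $r$ on $\partial S$.

Choose Dehn twists supported in the interior of $S$, and set
$$A=(T_{\alpha_1}\cdots T_{\alpha_{g-1}})^n,\qquad B=T_\beta^{-n}.$$
With suitable orientations of the curves, these act on the quotient $H_1(E)$ of $H_1(S)$ by
$$\begin{pmatrix}1&n(g-1)\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\n&1\end{pmatrix}.$$
By (b), $A$ and $B$ freely generate a free group that acts faithfully on $H_1(S)$. The pair $BA,B$ is also a basis of this group, so the conjugates of $BA$ by distinct powers of $B$ freely generate a subgroup. Therefore
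$$a\mapsto BA,\qquad x_j\mapsto B^j(BA)B^{-j}$$
defines an action of $F$ on $S$ that is faithful on $H_1(S)$ and is the identity near $\partial S$.

Let $(u,v)\in F\times F$ act on $Y$ by $u$ on $S$ and by $v$ on the copy $S'$. Together with the involution $s$, this defines an action of $W$ on $Y$ by orientation-preserving diffeomorphisms.

The map $H_1(S)\to H_1(Y)$ is injective, because $H_2(Y)\to H_2(Y,S)\cong H_2(S',\partial S')\cong\mathbb Z$ is onto. The same holds for $S'$. Consequently,
$$F\times F\ \text{ acts faithfully on }H_1(Y).\tag{$*$}$$

Let $\pi$ act on $Y$ through $\rho$, and on the universal cover $\widetilde\Sigma_h$ by deck transformations. Define
$$X_n=(\widetilde\Sigma_h\times Y)/\pi\ \longrightarrow\ \Sigma_h .$$
This is a smooth oriented genus $g$ bundle with monodromy $\rho$.

## 4. Proof of the Theorem

**(1) Fiber sums.** Suppose $X_n$ is a nontrivial fiber sum. By (d), both summands have base of positive genus. So the curve $\gamma\subset\Sigma_h$ along which the bases are joined is essential and separating. The bundle over $\gamma$ extends over the deleted disk in the base of either summand, so $\rho(\gamma)$ acts trivially on $H_1(Y)$. This contradicts Proposition 2 and $(*)$.

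**(2) Section sums.** Suppose $X_n$ is a nontrivial section sum. The part coming from the first summand is a subbundle. Its fiber $R\subset Y$ has one boundary circle $\gamma$, and has genus strictly between $0$ and $g$. Thus $\gamma$ is essential and separating, and the monodromy preserves $R$ and $\gamma$ up to isotopy.

We first locate $\gamma$, by a standard use of (c) (compare [6]). Let $\mathcal A$ consist of the curves $\alpha_j$ and their copies $\alpha_j'$, and let $\mathcal B=\{\beta,\beta'\}$. The element $\rho(t^2)=(a,a)$ acts as $T_{\mathcal B}^{-n}T_{\mathcal A}^{\,n}$. Hence $T_{\mathcal A}^{\,n}\gamma$ is isotopic to $T_{\mathcal B}^{\,n}\gamma$. For $d\in\mathcal B$ this gives $i(T_{\mathcal A}^{\,n}\gamma,d)=i(\gamma,d)$, so (c) becomes
$$2\,i(\gamma,d)\ \ge\ n\sum_{c\in\mathcal A}i(\gamma,c)\,i(c,d).$$
Put
$$p=\sum_{c\in\mathcal A}i(\gamma,c),\qquad q=\sum_{d\in\mathcal B}i(\gamma,d).$$
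Each curve of either family crosses some curve of the other exactly once. Summing over $d$ therefore gives $2q\ge np$. Exchanging the two families gives $2p\ge nq$. Since $n\ge3$, we conclude that $p=q=0$.

The curves of $\mathcal A\cup\mathcal B$ are pairwise in minimal position. By removing innermost bigons, we can therefore isotope $\gamma$ off their union. The complement of that union consists of $g-1$ open annuli, each made of two holed rectangles, whose cores are the circles of $\partial S$. So $\gamma$ is isotopic to a circle of $\partial S$.

If $g\ge3$, every such circle is nonseparating, since the connected surfaces $S$ and $S'$ are also joined along another circle. This is a contradiction.

If $g=2$, then $R$ is isotopic to $S$ or $S'$. But $\rho(t)$ exchanges the two summands of $H_1(Y)=H_1(S)\oplus H_1(S')$, so it does not preserve $R$ up to isotopy. This is again a contradiction.

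**(3) Homology.** A fixed point of the reflection $r$ is fixed by all of $W$, and so gives a section of $X_n$. Hence $\pi_1(X_n)=\pi_1(Y)\rtimes\pi$, and
$$H_1(X_n)=\mathbb Z^{2h}\oplus C,\qquad C=H_1(Y)\big/\big\langle \rho(y)z-z\ :\ y\in\pi,\ z\in H_1(Y)\big\rangle .$$
We claim that $[\beta]$ has order exactly $n$ in $C$.

First, $\rho(t^2)[\alpha_1]=[\alpha_1]\pm n[\beta]$, so $n[\beta]=0$ in $C$.

Second, algebraic intersection with $[\alpha_1]+s[\alpha_1]$ defines a homomorphism $H_1(Y)\to\mathbb Z/n$. It is invariant under $s$. It is also invariant under $F\times F$, because $n$th powers of Dehn twists act trivially on homology modulo $n$. So it factors through $C$. It sends $[\beta]$ to $\pm1$, which proves the claim and the Theorem. ∎

## 5. Two complements

Neither of these is needed for the Theorem.

**An explicit inequivalent family.** *The $X_n$ with $n>g$ prime are pairwise homotopy inequivalent.*

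Let $f$ be the action of $\rho(t)$ on $H=H_1(Y;\mathbb Q)$. Let $D\subset H$ be the span of the circles of $\partial S$, which has dimension $g-2$. Its orthogonal complement for the intersection form is $D^\perp=H_1(S;\mathbb Q)+H_1(S';\mathbb Q)$.

The map $f$ is $-1$ on $D$, and hence also on the dual space $H/D^\perp$. On $D^\perp/D=H_1(E;\mathbb Q)^2$ it is $(z,z')\mapsto(z',BAz)$. The matrices of Section 3 now give
$$|\det(1-f)|=4^{g-2}\,\big|\det\big(1-BA\,|_{H_1(E)}\big)\big|=4^{g-2}(g-1)\,n^2 .$$
So $C$ is finite, and its order divides this number. By (3), its order is divisible by $n$. If $n>g$ is prime, then $n$ is therefore the largest prime dividing the order of the torsion subgroup of $H_1(X_n)$.

**The monodromy.** For $h\ge2$, the examples of [1] have injective and irreducible monodromy. These properties are the means of proof there and are not part of the Main Theorem. Our examples have neither. The monodromy preserves $\partial S$. Its kernel contains $[\ker\phi,\ker\psi]$, which is nontrivial for $h\ge2$ because a nontrivial normal subgroup of $\Pi$ has trivial centralizer.
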